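# The free elastic flow in the hyperbolic plane: soliton resolution and sharp convergence thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dall'Acqua and Spener proved that the elastic flow of closed curves in $\mathbb H^2$ exists for all time, and that it subconverges if length is penalised. We describe the long-time behaviour without penalisation, for all initial curves. Either the flow converges smoothly, or its curvature splits into $k$ solitons, its energy tends to exactly $8k$, and its length grows at a rate between $\log t$ and $\log^2t$. For turning number $\pm1$, and in particular for embedded curves, we raise the known energy threshold for convergence from $16$ to $40$ and show that $40$ is optimal. We also find the optimal threshold for every other turning number.

## 1. Results

Let $\gamma$ be a smooth closed immersed curve in $\mathbb H^2$, with unit tangent $T$, left unit normal $N$, curvature $\kappa$ and length $L$. Let $m$ be its turning number in the half-plane model. Primes denote arclength derivatives and dots denote time derivatives. Put
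$$E=\int\kappa^2\,ds,\qquad W=\kappa''+\tfrac12\kappa^3-\kappa,\qquad \delta=\|W\|_{L^2(ds)}.$$
Curves with $W=0$ are *free elasticae*. We study
$$\partial_t\gamma=-WN,\qquad \gamma(0)=\gamma_0, \tag{1}$$
which is the flow of [DS] with length penalty $\lambda=0$. Our $E$ is twice the energy of [DS], so $\dot E=-2\delta^2$.

**Previous results.**

- Dall'Acqua and Spener [DS] proved global existence for $\lambda\ge0$, and subconvergence modulo isometries for $\lambda>0$. Pozzetta [P] obtained full convergence for $\lambda>0$.
- For $\lambda=0$, Müller and Spener [MS] proved convergence to a circle, modulo isometries, when $E(\gamma_0)\le16$. They showed that flows with $m=0$ never converge, and that such flows exist with energy arbitrarily close to $16$.
- Schlierf [S] described subsequential limits at arbitrary energy and showed that each singularity costs at least $8$ units of energy. For symmetric figure-eights with $E<32$ he identified the full limit.

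Set $Q(x)=2\operatorname{sech}x$ and $b=36/(12+\pi^2)$.

**Theorem A.** *Every solution of (1) satisfies exactly one of the following.*

*(a) $\gamma(t)$ converges smoothly to a closed free elastica. No isometries or reparametrisations are needed.*

*(b) $L(t)\to\infty$. There are an integer $k\ge\max\{2,|m|+1\}$, signs $\sigma_j$ and, for large $t$, points $s_j(t)$, $j\in\mathbb Z/k$, dividing the curve into arcs of lengths $\ell_j=s_{j+1}-s_j$, such that*
$$\|\kappa(s_j+\cdot)-\sigma_jQ\|_{H^2(-\ell_{j-1}/2,\ \ell_j/2)}\to0,$$
$$0<E-8k\le C\,\frac{\log^2t}{t},\qquad (1-o(1))\log t\le \ell_j\le C\log^2t .$$
*If $k=2$, then $m=0$ and $L=2\log(32\,b\,t\log t)+o(1)$.*

In case (b) we say that the flow *diverges*.

**Theorem B.** *If $|m|=1$ and $E(\gamma_0)\le40$, then $\gamma(t)$ converges smoothly to a simple circle with $|\kappa|=\sqrt2$.*

**Theorem C.** *Let $k\ge3$, and let $\xi_j$, $j\in\mathbb Z/k$, be ideal points such that any three consecutive ones are distinct. There are nonempty $C^\infty$-open sets of initial curves, with energy arbitrarily close to $8k$, whose flows diverge with this $k$. For these flows the points $\gamma(s_j(t),t)$ converge to ideal points, as close to the $\xi_j$ as desired, and*
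$$E-8k\asymp 1/t,\qquad L=2k\log t+\mathrm{const}+o(1).$$

**Corollary D.** *The infimum of $E(\gamma_0)$ over divergent flows with turning number $m$ is*
$$16\ \ (m=0),\qquad 40\ \ (|m|=1),\qquad 8(|m|+1)\ \ (|m|\ge2).$$

The value for $m=0$ is due to [MS], and the proof of alternative (a) is standard. To my knowledge the remaining statements are new.

The main tool is a system of equations for the motion of the solitons. We derive it from the Langer–Singer Killing field [LS], in the spirit of slow-motion theory [CP]. We also prove a gradient inequality at infinity, comparable in purpose to those for bubble trees in [MRS].

## 2. Preliminaries and the convergent case

We write $O(\eta^{a-})$ for a quantity that is $O(\eta^{a'})$ for every $a'<a$. The positive constants $c,C$ may change from line to line.

Steps 1 and 2 of [DS, §4.2], which allow $\lambda=0$, give $L\ge c$ and
$$\tfrac{d}{dt}\|\partial_s^n\kappa\|_2^2+\|\partial_s^n\kappa\|_2^2\le C(n,E(\gamma_0)).$$
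So $\|\kappa(t)\|_{H^n}$ is bounded for all time in terms of $\|\kappa(0)\|_{H^n}$. Interpolation gives
$$\|W\|_{C^n}=O(\delta^{1-})\quad\text{for every }n. \tag{2}$$
We have $\partial_t\,ds=\kappa W\,ds$ and $\partial_t\kappa=-W''-(\kappa^2-1)W$. Hence $|\frac d{dt}\delta^2|\le C\delta$, so $\delta$ is Lipschitz in time. Therefore
$$\delta(t)^3\le C\int_t^\infty\delta^2\to0. \tag{3}$$

**If $\liminf L<\infty$, then (a) holds.** We follow the standard argument, as in [P]. There are times $t_n\to\infty$ at which the curves, after isometries and reparametrisations, converge smoothly to a closed free elastica $\gamma_*$. Let $\gamma_n(t)$ be the flows of these modified curves. Put $G=E-E(\gamma_*)$. We may assume $G>0$, since otherwise the flow is eventually stationary.

On $H^4$-small normal graphs over $\gamma_*$, the energy and its $L^2$-gradient are analytic. The Hessian is $2\partial_s^4$ plus lower order terms, hence Fredholm of index zero from $H^4$ to $L^2$. Under these hypotheses the Łojasiewicz–Simon inequality holds ([Ch], in the form of [P, §2.2]). Thus $G^{1-\vartheta}\le C\delta$ in a $C^5$-neighbourhood of $\gamma_*$, for some $\vartheta\in(0,\frac12]$.

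While $\gamma_n(t)$ stays in this neighbourhood, (2) gives $\|W\|_{C^l}\le C_l\,\delta^2G^{\vartheta/2-1}$. The time integral of this is at most $C_l\,G(t_n)^{\vartheta/2}$. Since $\partial_t\log|\partial_x\gamma|=\kappa W$, Gronwall's inequality and induction on $l$ give the same bound for $\int\|\partial_t\gamma_n\|_{C^l(\mathbb S^1)}dt$ in the fixed parameter $x$. So for large $n$ the flow never leaves the neighbourhood, and it converges smoothly. ∎

We use the hyperboloid model in $\mathbb R^{2,1}$, where $\gamma'=T$, $T'=\gamma+\kappa N$ and $N'=-\kappa T$. Define
$$\mu=\kappa\gamma-\kappa'T+\tfrac12\kappa^2N,\qquad H=\kappa'^2-\kappa^2+\tfrac14\kappa^4 .$$
Differentiation gives
$$\mu'=-WT,\qquad H'=2\kappa'W. \tag{4}$$
In the half-plane, the catenary $\Gamma(x)=(x,\cosh x)$ has unit hyperbolic speed and curvature $Q$.

## 3. Long, almost critical curves

In this section we consider any sequence of closed curves with $\|\kappa\|_{H^4}$ bounded, $\delta\to0$ and $L\to\infty$. Since the sequence is arbitrary, the conclusions hold with uniform constants for all curves with a given $H^4$ bound, small $\delta$ and large $L$.

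### 3.1 Peaks

A *peak* is a point where $\kappa'=0$ and $|\kappa|>1$.

**Lemma 1.** *There are $k\ge1$ peaks $s_j$, with $k$ bounded. With $\sigma_j=\operatorname{sign}\kappa(s_j)$ we have $\kappa''(s_j)=-2\sigma_j+o(1)$ and $\ell_j=s_{j+1}-s_j\to\infty$. On $[0,\ell_j]$,*
$$\kappa(s_j+x)=\sigma_jQ(x)+\sigma_{j+1}Q(\ell_j-x)+w_j(x),\qquad \|w_j\|_{H^2}\le C(\delta+e^{-\ell_j}).$$

*Proof.* At a point farthest from a fixed origin, $|\kappa|>1$. So the maximum of $|\kappa|$ is attained at a peak.

Any sequence of translates of $\kappa$ subconverges in $C^2_{loc}$ to an $H^4(\mathbb R)$ solution of $W=0$. Such a solution has $H=0$, so it is $0$ or a translate of $\pm Q$. For translates centred at peaks the limit is $\pm Q$. Thus peaks are nondegenerate, they separate, and each carries energy $8-o(1)$. For translates whose distance from all peaks diverges the limit is $0$, since a nonzero limit would produce a nearby peak. Hence $\|w_j\|_\infty\to0$.

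Drop the index and write $\kappa=\kappa_0+w$ and $\mathcal Lw=w''-w+\frac32\kappa_0^2w$. Since $Q(x)Q(\ell-x)\le16e^{-\ell}$, the definition of $W$ and the conditions $\kappa'(0)=\kappa'(\ell)=0$ give
$$\|\mathcal Lw\|_2+|w'(0)|+|w'(\ell)|\le C(\delta+e^{-\ell})+o(1)\|w\|_2 .$$
It remains to show that the left side controls $\|w\|_{H^2}$, uniformly for large $\ell$. This is true with $w''-w$ in place of $\mathcal Lw$. So a normalised sequence of counterexamples has $\|\kappa_0^2w\|_2\ge c$. At one endpoint it then has a nonzero weak limit $w\in H^2(0,\infty)$ with
$$w''-w+\tfrac32Q^2w=0,\qquad w'(0)=0.$$
Decaying solutions of this equation are multiples of $Q'$, and $Q''(0)\ne0$. This is a contradiction. ∎

Put
$$\tau_j=\sigma_j\sigma_{j+1},\qquad \varepsilon=\max_je^{-\ell_j},\qquad \eta=\delta+\varepsilon .$$
Integrating $\kappa^2$ with Lemma 1 gives
$$|E-8k|\le C\big(\delta+\varepsilon\log(1/\varepsilon)\big). \tag{5}$$

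### 3.2 The polygon of peaks

Consider the geodesic polygon with vertices $p_j=\gamma(s_j)$. Its edge $j$ runs from $p_j$ to $p_{j+1}$ and has length $d_j$.

On arc $j$, write $\ell=\ell_j$ and $\tilde x=\ell-x$, and consider the problem
$$\varphi'=\sin\varphi-\kappa,\qquad \psi'=-\sin\psi-\kappa,\qquad \varphi=\psi\ \text{ at }x=0,\ell . \tag{6}$$
For $\kappa=Q$ the differential equations are solved by
$$\varphi_0=2\arctan e^{-x},\qquad \psi_0=\varphi_0-2\arctan(x\operatorname{sech}x).$$
Set $\Phi=\sigma_j\varphi_0(x)-\sigma_{j+1}\psi_0(\tilde x)$ and $\Psi=\sigma_j\psi_0(x)-\sigma_{j+1}\varphi_0(\tilde x)$.

**Lemma 2.** *Problem (6) has a solution with $\|\varphi-\Phi\|_{H^1}+\|\psi-\Psi\|_{H^1}=O(\eta^{1-})$. At both endpoints, edge $j$ has unit tangent $\cos\varphi\,T+\sin\varphi\,N$. For a universal constant $c_0$,*
$$d_j=\ell_j-c_0+O(\eta^{1-}). \tag{7}$$
*In particular $k\ge2$. Let $\nu_j\in\mathbb R^{2,1}$ be the left unit normal of edge $j$, and put $\beta=\frac12(\psi-\varphi)$, $\omega=\frac12(\psi+\varphi)$. Then*
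$$h:=\langle\gamma,\nu_j\rangle=\tan\beta,\qquad h'=\langle T,\nu_j\rangle=-\frac{\sin\omega}{\cos\beta},\qquad \langle N,\nu_j\rangle=\frac{\cos\omega}{\cos\beta}. \tag{8}$$

*Proof.* Use Lemma 1 and the inequality $|\sin(x+y)-\sin x-\sin y|\le|xy|(|x|+|y|)$. They show that $(\Phi,\Psi)$ solves (6) up to errors $O(\delta+\ell e^{-\ell})$, in $L^2$ and in the boundary conditions.

The functions $1-\cos\Phi$ and $1-\cos\Psi$ have bounded $L^1$ norms. So the propagators of the two linearised equations are bounded by $Ce^{-|x-y|}$, backwards for the first equation and forwards for the second. Solve the first from $x=\ell$ and the second from $x=0$. The boundary conditions become a $2\times2$ linear system for the starting values, which up to signs is the identity plus $O(e^{-\ell})$. Hence the linearisation $(H^1)^2\to (L^2)^2\times\mathbb R^2$ has a uniformly bounded inverse. The contraction principle gives the solution.

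The null vectors
$$\zeta_+=\gamma+\cos\varphi\,T+\sin\varphi\,N,\qquad \zeta_-=\gamma-\cos\psi\,T-\sin\psi\,N$$
satisfy $\zeta_+'=\cos\varphi\,\zeta_+$ and $\zeta_-'=-\cos\psi\,\zeta_-$. So they represent fixed ideal points. The boundary conditions say that $p_j$ and $p_{j+1}$ lie on the geodesic from $\zeta_-$ to $\zeta_+$. Along that geodesic, the sum of position and unit tangent scales by the exponential of the signed distance. Thus $d_j=\int_0^\ell\cos\varphi$, which gives (7) with $c_0=\int_0^\infty(2-\cos\varphi_0-\cos\psi_0)$.

Finally, $|\beta|<\pi/4$ because $\max x\operatorname{sech}x<1$. The vector with the components (8) is a unit vector orthogonal to $\zeta_\pm$, so it is constant. It equals $\nu_j$ at $x=0$. ∎

Write $\varphi_j$ for the solution on arc $j$, and define
$$\varphi_j(0)=\sigma_j(\tfrac\pi2+\alpha_j^+),\qquad \varphi_{j-1}(\ell_{j-1})=-\sigma_j(\tfrac\pi2+\alpha_j^-),\qquad \alpha_j=\alpha_j^++\alpha_j^- .$$
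Then $\alpha_j^\pm=O(\eta^{1-})$, and the polygon turns at $p_j$ through $\Theta_j=\sigma_j(\pi+\alpha_j)$. The angle between its edges at $p_j$ is $|\alpha_j|$. Reduced modulo $2\pi$, the turn is to the right if $\sigma_j\alpha_j>0$ and to the left if $\sigma_j\alpha_j<0$.

We need two closing conditions. In the half-plane, let $\theta$ be a continuous Euclidean argument of the unit vector field pointing to $\zeta_+$. Along arc $j$ the argument of $T$ is $\theta-\varphi_j$. The increment of $\theta$ can be computed along edge $j$, where $d\theta=-dx/y$. Summing over $j$ gives
$$2\pi m=\sum_j\sigma_j(\pi+\alpha_j)-\mathcal A, \tag{9}$$
where $\mathcal A=\oint dx/y$ is the signed area of the polygon. It is a sum of $k-2$ signed triangle areas, so $|\mathcal A|\le(k-2)\pi$. Hence
$$|m|\le k-1. \tag{10}$$

Next put $a_j=-\sigma_j\sin(\alpha_j/2)$, $\bar a_j=\cos(\alpha_j/2)$, $\lambda_j=e^{d_j/2}$ and
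$$R_j=\begin{pmatrix}a_j&-\bar a_j\\ \bar a_j&a_j\end{pmatrix},\qquad D_j=\begin{pmatrix}\lambda_j&0\\0&\lambda_j^{-1}\end{pmatrix}.$$
In $SL_2(\mathbb R)$, rotation of a frame through $\Theta_j$ lifts to $\sigma_jR_j$, and translation along edge $j$ lifts to $D_j$. By (9), the resulting loop of frames has rotation number $m$. Therefore
$$R_1D_1\cdots R_kD_k=\chi I,\qquad \chi=(-1)^m\sigma_1\cdots\sigma_k . \tag{11}$$

### 3.3 Forces

Let $Z_1=(x\operatorname{sech}x)'$ and $Z_2=-Q'/2$. Then $Z_1$ is even, $Z_2$ is odd, $\|Z_1\|_2^2=2/b$ and $\|Z_2\|_2^2=2/3$. With $f(\ell)=8(\ell-2)e^{-\ell}$, define
$$u_j=b\big(\alpha_j-\tau_{j-1}f(\ell_{j-1})-\tau_jf(\ell_j)\big),\qquad v_j=24\big(\tau_je^{-\ell_j}-\tau_{j-1}e^{-\ell_{j-1}}\big). \tag{12}$$

**Lemma 3.** *With integrals over $-\ell_{j-1}/2<x<\ell_j/2$,*
$$\sigma_j\int W(s_j+x)Z_1\,dx=\|Z_1\|_2^2\,u_j+O(\eta^{4/3}),\qquad \sigma_j\int W(s_j+x)Z_2\,dx=\|Z_2\|_2^2\,v_j+O(\eta^{4/3}).$$

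*Proof.* On arc $j$ put $A=\sigma_je^{-\ell/2}$ and $B=\sigma_{j+1}e^{-\ell/2}$. At the midpoint, Lemmas 1 and 2 give, up to $O(\eta^{1-})$,
$$\kappa=4(A+B),\quad \kappa'=4(B-A),\quad h=-\ell(A+B),\quad h'=(\ell-2)(A-B),\quad \langle N,\nu_j\rangle=1 .$$
Hence at the midpoint, up to $O(\eta^{4/3})$, we have $H=-64\tau_je^{-\ell}$ and
$$\langle\mu,\nu_j\rangle=\kappa h-\kappa'h'+\tfrac12\kappa^2\langle N,\nu_j\rangle=-16(\ell-2)AB=-2\tau_jf(\ell).$$
At the endpoints $h=\kappa'=0$ and $\kappa^2=4+O(\eta)$. So, up to $O(\eta^{2-})$, the quantity $\langle\mu,\nu_j\rangle$ equals $-2\alpha_j^+$ at $x=0$ and $-2\alpha_{j+1}^-$ at $x=\ell$.

Up to $O(\eta^{1/2-})$ in $L^2$, we have $h'=-\sigma_jZ_1(x)$ on the first half of the arc and $h'=\sigma_{j+1}Z_1(\tilde x)$ on the second. Integrate $\langle\mu,\nu\rangle'=-Wh'$ over the two half-arcs adjacent to $s_j$. Up to $O(\eta^{4/3})$ this gives
$$\sigma_j\int_0^{\ell_j/2}WZ_1=2\alpha_j^+-2\tau_jf(\ell_j),\qquad \sigma_j\int_{-\ell_{j-1}/2}^0WZ_1=2\alpha_j^--2\tau_{j-1}f(\ell_{j-1}).$$
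Their sum is the first formula. For the second, integrate $H'=2\kappa'W$ between the two midpoints, where $\kappa'=-2\sigma_jZ_2+O(\eta^{1/2})$ in $L^2$. ∎

**Lemma 4 (gradient inequality).** *We have $\varepsilon\le C\delta$. Consequently $\eta\asymp\delta$ and*
$$|E-8k|\le C\delta\log(1/\delta). \tag{13}$$

*Proof.* Suppose that $\delta=o(\varepsilon)$ along a subsequence with fixed $k$ and $\sigma_j$. Lemma 3 gives $u_j,v_j=o(\varepsilon)$. The estimate on the $v_j$ shows that all $\tau_j$ equal one sign $\tau$, and that $\ell_j=\ell_1+o(1)$. The estimate on the $u_j$ then gives $\alpha_j=(2\tau+o(1))f(\ell_1)$.

Let $z=-\tau f(\ell_1)\lambda_1$, so that $0\ne z\to0$. Conjugation by $\operatorname{diag}(\lambda_1^{1/2},\lambda_1^{-1/2})$ turns $R_jD_j$ into
$$\begin{pmatrix}\sigma_jz+o(z)&-1+o(1)\\ 1+o(1)&o(z)\end{pmatrix}.$$
These matrices tend to $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, so $k$ is even by (11). Split each factor into its diagonal and off-diagonal parts. The off-diagonal part of the product comes from the terms with an odd number of diagonal factors. It therefore equals
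$$z\operatorname{diag}\Big(\sum_{j\text{ odd}}\sigma_j,\ \sum_{j\text{ even}}\sigma_j\Big)J^{k-1}+o(z).$$
Since $\sigma_{j+2}=\sigma_j$, this is nonzero, contradicting (11). Now (13) follows from (5). ∎

## 4. Divergent flows

Assume $L(t)\to\infty$. By (3), Section 3 applies for all large $t$. The peaks are nondegenerate, so they move smoothly, and $k$ and the $\sigma_j$ are constant. Write
$$\dot p_j=-\sigma_jU_jN+V_jT .$$
Differentiating the condition $\kappa'=0$ at the peak gives
$$|U_j|+|V_j|\le C\|W\|_{C^3}=O(\delta^{1-}). \tag{14}$$

### 4.1 Proof of Theorem A

The decomposition and the bound on $k$ follow from Lemmas 1 and 2 and (10). By (5), $G=E-8k$ decreases to $0$. It is positive because $\delta\ge c\varepsilon>0$. By (13), $\dot G\le-cG^2/\log^2(1/G)$, and integration gives $G\le Ct^{-1}\log^2t$. Hölder's inequality and (3) now give
$$\int_t^{2t}\delta^p\le Ct^{1-p}\log^pt\quad(0<p\le2),\qquad \delta(t)\le Ct^{-1/4}. \tag{15}$$
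Since $|\dot L|=|\int\kappa W|\le C\delta$, summing over dyadic intervals gives $L\le C\log^2t$. By (14) and Lemma 4, $\frac d{dt}e^{-d_j}=O(\delta^{2-})$. Integrating from $t$ to $\infty$ gives
$$\varepsilon(t)\le t^{-1+o(1)}. \tag{16}$$
This proves Theorem A except for its last sentence, which is proved at the end of §4.2.

### 4.2 Equations of motion

Call $r(t)$ *negligible* if $\int^\infty t^c|r|\,dt<\infty$ for some $c>0$, and write $\doteq$ for equality modulo negligible functions. By (15), $\delta^p$ is negligible for $p>1$, and so is $t^{-c}\,O(\delta^{1-})$. A primitive of a negligible function has the form $\mathrm{const}+O(t^{-c})$.

Up to $O(\delta^{1-})$, the tangent and normal of edge $j$ are $(\sigma_jN,-\sigma_jT)$ at $p_j$, and $(-\sigma_{j+1}N,\sigma_{j+1}T)$ at $p_{j+1}$. The first variation of distance gives
$$\dot d_j=U_j+U_{j+1}+O(\delta^{2-}). \tag{17}$$
Let $\mathbf e$ be the tangent of edge $j$ at $p_j$. Differentiating $p_{j+1}=\cosh d_j\,p_j+\sinh d_j\,\mathbf e$ shows that it rotates at the rate
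$$\langle\dot{\mathbf e},\nu_j\rangle=\frac{\langle\dot p_{j+1},\nu_j\rangle}{\sinh d_j}-\coth d_j\,\langle\dot p_j,\nu_j\rangle . \tag{18}$$
Subtracting the corresponding rate for the incoming edge gives
$$\dot\Theta_j=\frac{\langle\dot p_{j+1},\nu_j\rangle}{\sinh d_j}+\frac{\langle\dot p_{j-1},\nu_{j-1}\rangle}{\sinh d_{j-1}}-\big\langle\dot p_j,\ \coth d_j\,\nu_j+\coth d_{j-1}\,\nu_{j-1}\big\rangle .$$
At $p_j$, (8) gives $\nu_j+\nu_{j-1}=-\alpha_j(N+O(\delta^{1-}))$. Hence
$$\dot\alpha_j=-U_j\alpha_j+2\tau_je^{-d_j}V_{j+1}-2\tau_{j-1}e^{-d_{j-1}}V_{j-1}+O(\delta^{2-})\big(|\alpha_j|+e^{-d_j}+e^{-d_{j-1}}\big). \tag{19}$$

The next lemma says that, after integration in time, the velocities equal the forces (12).

**Lemma 5.** *$U_j=u_j+\dot A_j$ and $V_j=v_j+\dot B_j$, where $A_j,B_j=O(t^{-c})$.*

*Proof.* After a reflection we may assume $\sigma_j=1$. Let $I_t$ be the orientation-preserving isometry onto the half-plane that sends $p_j$ to $(0,1)$ and edge $j$ vertically upwards. Put $\hat\gamma(x,t)=I_t\gamma(s_j(t)+x,t)$, where $x$ is arclength. Then
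$$\partial_t\hat\gamma=-WN+\varsigma\,T-K_t(\hat\gamma),$$
where $K_t$ is the Killing field describing the motion of the frame $(p_j,\mathbf e)$. Here $\varsigma(0)=V_j$ and $\varsigma'=-\kappa W$, so $\varsigma=O(\delta^{1-})$.

Let $K_1$ be the generator of dilations of the half-plane, and let $K_2=(1,0)$. At $(0,1)$ their values are $(0,1)$ and $(1,0)$, and their rotation rates are $0$ and $1$. A Killing field is determined by its value and rotation rate at one point. So (18) gives
$$K_t=-U_jK_1+V_jK_2+O(\delta^{2-})$$
in the space of Killing fields. The normal components of $K_1$ and $K_2$ along $\Gamma$ are $Z_1$ and $-Z_2$.

Let $R=c_1\log t$ with $c_1>0$ small. On $|x|\le R$ the curvature of $\hat\gamma$ is $Q+O(e^R\delta)$. At $x=0$ its frame differs from that of $\Gamma$ by $O(\delta^{1-})$. By Gronwall's inequality for the Frenet equations, the two curves and their frames differ by $O(e^{CR}\delta^{1-})$ on $|x|\le R$, with $C$ independent of $c_1$.

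Let $\rho$ be the coordinate difference $\hat\gamma-\Gamma$, paired in the metric at $\Gamma(x)$ with the unit normal of $\Gamma$. On $|x|\le R$ we obtain
$$\rho=O(e^{CR}\delta^{1-}),\qquad \partial_t\rho=-W+U_jZ_1+V_jZ_2+O(e^{CR}\delta^{2-}).$$
Choose $c_1$ so that $e^{CR}\le t^{1/20}$. By (15), the last error is negligible, and $\int_{-R}^R\rho Z_i=O(t^{-c})$. The boundary terms containing $\dot R=c_1/t$ and the tails of the $Z_i$ beyond $R$ contribute $t^{-c}O(\delta^{1-})$. Parity and Lemma 3 therefore give
$$\frac d{dt}\int_{-R}^R\rho Z_1\doteq\|Z_1\|_2^2(U_j-u_j),\qquad \frac d{dt}\int_{-R}^R\rho Z_2\doteq\|Z_2\|_2^2(V_j-v_j).$$
Absorbing the primitives of the negligible terms proves the lemma. ∎

Choose positive functions $y_j$ with $\dot y_j=-u_jy_j$. By (7), (17) and Lemma 5, there are constants $C_j>0$ such that
$$e^{-\ell_j}=C_j\,y_jy_{j+1}\big(1+O(t^{-c})\big). \tag{20}$$

**Lemma 6.** *Suppose $e^{-d_j}\le C|\alpha_j\alpha_{j+1}|$ for all $j$ and large $t$. Then $\alpha_j\sim1/(bt)$, so in particular $\alpha_j>0$. Moreover $\ell_j=2\log t+\mathrm{const}+o(1)$.*

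*Proof.* The hypothesis gives $\alpha_j\ne0$ and $f(\ell_j)=O(\delta^{2-})$, so $u_j\doteq b\alpha_j$. Dividing (19) by $\alpha_j$ gives $\frac d{dt}\log|\alpha_j|\doteq-U_j$. Put $Y=\exp(b\int\alpha_j\,dt)$. By Lemma 5, $\dot Y=b\alpha_jY$ has a finite nonzero limit. This limit is positive because $Y>0$. Thus $Y\sim ct$ and $\alpha_j\sim1/(bt)$. Since $y_jY$ has a positive limit, (20) gives the last claim. ∎

**The case $k=2$.** The two edges coincide, so $\alpha_1=\alpha_2=0$, $d_1=d_2$, and $2m=\sigma_1+\sigma_2$ by (9). The function $l=-\log(C_1y_1y_2)=L/2+o(1)$ tends to infinity and satisfies
$$\dot l=u_1+u_2=-(32b\tau_1+o(1))\,l\,e^{-l}.$$
This forces $\tau_1=-1$, so $m=0$. Integration gives $e^l/l\sim32bt$, that is, $l=\log(32bt\log t)+o(1)$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Suppose that a flow with $|m|=1$ and $E(\gamma_0)\le40$ diverges. Since $E>8k$, Theorem A gives $k\in\{3,4\}$.

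We first note that **the $\alpha_j$ and $\tau_j$ cannot all be positive**. If they were, we could assume after a reflection that all $\sigma_j=1$. Every vertex would be a right turn. The triangle $p_1p_2p_3$, and also $p_3p_4p_1$ if $k=4$, would then have negative area. So $\mathcal A<0$, and (9) would give $2m>k\ge3$.

### 5.1 Three peaks

Take the $(1,1)$ entry of $R_2D_2R_3=\chi D_1^{-1}R_1^{-1}D_3^{-1}$. It gives
$$a_2a_3e^{d_2}=\bar a_2\bar a_3+\chi a_1\frac{\lambda_2}{\lambda_1\lambda_3}\to1,$$
because $d_2\le d_1+d_3$. The same holds after cyclic shifts. Lemma 6 gives $\alpha_j>0$ for all $j$. Then $\tau_j=\operatorname{sign}(a_ja_{j+1})=1$ for all $j$, which we have excluded.

### 5.2 Four peaks: reduction

By (7) and (20), the ratio $\lambda_2\lambda_4/(\lambda_1\lambda_3)$ tends to $q=(C_1C_3/C_2C_4)^{1/2}$. The $(1,1)$ and $(1,2)$ entries of $D_1R_2D_2R_3D_3=\chi(R_4D_4R_1)^{-1}$ give
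$$a_2a_3e^{d_2}\to1-\chi q, \tag{21}$$
$$\lambda_1\lambda_2\big(a_2\bar a_3+\bar a_2a_3e^{-d_2}\big)=-\chi\,\lambda_3\lambda_4\big(a_4\bar a_1+\bar a_4a_1e^{-d_4}\big). \tag{22}$$
Both remain true when the indices are shifted by one and $q$ is replaced by $1/q$.

Suppose $\chi q\ne1$. Then Lemma 6 applies, so all $\alpha_j>0$, and (21) gives
$$\tau_2=\tau_4=\operatorname{sign}(1-\chi q),\qquad \tau_1=\tau_3=\operatorname{sign}(1-\chi/q).$$
Hence $\sigma_1\sigma_2\sigma_3\sigma_4=\tau_1\tau_3=1$. As $m$ is odd, $\chi=-1$. So all $\tau_j=1$, which we have excluded.

The remaining case is $\chi=q=1$. Then $\sigma_1\sigma_2\sigma_3\sigma_4=-1$, and after reflecting and relabelling,
$$\sigma=(+,+,+,-),\qquad \tau=(+,+,-,-),\qquad v_3<0<v_1 .$$
Since $C_1C_3=C_2C_4$, we can multiply the $y_j$ by constants so that all $C_j=1$. Then (22) and its shift give
$$\frac{\alpha_2}{y_2}=\frac{\alpha_4}{y_4}+O(t^{-c})\Big(\frac{|\alpha_4|}{y_4}+y_1+y_3\Big),\qquad \frac{\alpha_1}{y_1}=-\frac{\alpha_3}{y_3}+O(t^{-c})\Big(\frac{|\alpha_3|}{y_3}+y_2+y_4\Big). \tag{23}$$

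Put $g=y_1+y_3$ and $\hat y=y_2e^{-A_2}$, so that $\frac d{dt}\log\hat y=-U_2$. The positive functions $g_1=2e^{-d_1}/\hat y\asymp y_1$ and $g_3=2e^{-d_2}/\hat y\asymp y_3$ have logarithmic derivatives $O(\delta^{1-})$. Define
$$X=\alpha_2/\hat y-g_3B_3+g_1B_1,\qquad Y=\alpha_1/y_1 .$$
By (19) and Lemma 5, $\dot X$ equals $g_3v_3-g_1v_1<0$ up to a negligible multiple of $|X|+g$. So for some negligible $r\ge0$,
$$\dot X\le r\,(|X|+g). \tag{24}$$
By (23) we have $\alpha_2\doteq Xy_2$, $\alpha_4\doteq Xy_4$ and $\alpha_3\doteq-Yy_3$, since each error is $O(t^{-c})(\max_j|\alpha_j|+\varepsilon)$.

Let $F(z)=8z(\log(1/z)-2)$, which is positive and increasing for small $z>0$, and put $F_{ij}=F(y_iy_j)$. By (20), $f(\ell_j)\doteq F_{j,j+1}$. After rescaling time by $b$, (12) becomes
$$\begin{aligned}
-\dot y_2/y_2&\doteq Xy_2-F_{12}-F_{32},&\qquad -\dot y_1/y_1&\doteq Yy_1-F_{12}+F_{14},\\
-\dot y_4/y_4&\doteq Xy_4+F_{14}+F_{34},& -\dot y_3/y_3&\doteq-Yy_3-F_{32}+F_{34}.
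\end{aligned} \tag{25}$$
Enlarge $r$ so that it also bounds these four errors. Work on $t\ge t_0$, where $\int_{t_0}^\infty r\le\log2$. By (16),
$$g\,(y_2+y_4)\le t^{-1+o(1)}. \tag{26}$$

### 5.3 Four peaks: contradiction

We show that (24)–(26) are inconsistent. The equation for $y_2$ gives
$$\frac d{dt}\frac1{y_2}\le X-\frac{F_{12}}{y_2}+\frac r{y_2}. \tag{27}$$
Since $1/y_2$ stays positive and $r$ is integrable, we have:

$(*)$ There is no $c>0$ such that $X-F_{12}/y_2\le-c$ for all large $t$.

**Step 1: $X$ is bounded above.** Let $M(t)=1+\max_{[t_0,t]}X^+$. By (27), $1/y_2\le CtM$, so $g\le t^{o(1)}M$ by (26). Then (24) gives $\dot M\le r\,t^{o(1)}M$ almost everywhere. The coefficient is integrable, so $M$ is bounded.

**Step 2: a bound on $X^-=\max(-X,0)$.** Let $j\in\{2,4\}$ and $X(t_1)<0$. Suppose that $y_j\ge y_j(t_1)/2$ on the maximal interval $[t_1,t_2)$ on which $X<0$. We claim that
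$$X^-(t_1)\,y_j(t_1)\le Ct_1^{-1-c}. \tag{28}$$
On this interval, (24) and (26) give $\frac d{dt}|X|\ge-r|X|-r\,t^{-1+o(1)}/y_j(t_1)$. Hence
$$2|X(t)|\ge|X(t_1)|-Ct_1^{-1-c}/y_j(t_1).$$
If the right side were positive, then $t_2=\infty$ and $X$ would stay below a negative constant, contrary to $(*)$. This proves (28).

For $j=2$ the hypothesis always holds, because $\dot y_2/y_2\ge-r$ while $X<0$. So $X^-y_2$ is integrable.

**Step 3: $z=\log(y_4/y_2)$ does not tend to $+\infty$.** Suppose it does. Then $D=1/y_2-1/y_4\sim1/y_2$, and (25) gives $\dot D\le r(1/y_2+1/y_4)\le3rD$ for large $t$. So $D$ is bounded, $y_2\ge c$, and $y_4\to\infty$.

The locally Lipschitz function $y_*(t)=\min_{t'\ge t}y_4(t')$ then tends to infinity. It is locally constant where $y_*<y_4$. Where $y_*=y_4$, (28) applies with $j=4$, and (25) gives $\dot y_4/y_4\le Ct^{-1-c}+r$. Thus $\dot y_*/y_*\le Ct^{-1-c}+r$ almost everywhere. So $y_*$ is bounded, a contradiction.

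**Step 4: $S=F_{12}+F_{32}+F_{14}+F_{34}$ is integrable over $\{z>0\}$.** On this set, (25) gives $\dot z\le X^-y_2e^z+2r-S$. Therefore, almost everywhere,
$$\frac d{dt}e^{-z^+}\ge Se^{-z}\mathbf 1_{z>0}-X^-y_2-2r .$$
The last two terms are integrable and $e^{-z^+}\le1$. So $e^{-z^+}$ converges, and $Se^{-z}\mathbf 1_{z>0}$ is integrable. By Step 3 the limit is positive. Hence $z$ is bounded above, and the claim follows.

**Step 5.** Let $P=1/y_1+1/y_3$. The terms containing $Y$ cancel in $\dot P$, and $F_{i4}\le F_{i2}$ when $z\le0$. So
$$\dot P\le\sum_{i=1,3}\frac{F_{i4}-F_{i2}+r}{y_i}\le(S\,\mathbf 1_{z>0}+r)P .$$
By Step 4, $P$ is bounded, so $y_1\ge c$. Since $y_1y_2\to0$, it follows that
$$F_{12}/y_2=8y_1\Big(\log\frac1{y_1y_2}-2\Big)\to\infty .$$
Together with Step 1, this contradicts $(*)$.

### 5.4 The limit

The flow therefore converges to a closed free elastica with $|m|=1$. By Langer and Singer [LS], every closed free elastica in $\mathbb H^2$ is of one of two kinds:

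- a cover of a circle with $|\kappa|=\sqrt2$;
- a curve with nonvanishing curvature that closes after $n$ periods of $\kappa$ and $i\ge2$ circuits about the centre of its rotational Killing field, where $\frac12<\frac in<\frac1{\sqrt2}$.

In the second case the centre is the point of $\mathbb H^2$ proportional to the constant vector $\mu$. Since $\langle\mu,N\rangle=\kappa^2/2\ne0$, no tangent geodesic passes through the centre. So the polar angle is monotone, and $|m|=i\ge2$. Hence the limit is a simple circle. ∎

## 6. Proofs of Theorem C and Corollary D

Work in the disc model with centre $o$. Put $\sigma_j=-1$ if $(\xi_{j-1},\xi_j,\xi_{j+1})$ is positively oriented, and $\sigma_j=1$ otherwise.

**Initial curves.** Take points $p_j^n\to\xi_j$. The polygons with these vertices have edge lengths tending to infinity and angles tending to zero. At $p_j^n$ place a copy of $\Gamma$ with vertex $p_j^n$, with axis along the angle bisector, and with curvature $\sigma_jQ$.

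The pieces $R\le|x|\le R+1$ of $\Gamma$ are normal graphs over its axis, with $C^l$ norms $O(Re^{-R})$ for each $l$. For fixed $R$, both adjacent edges converge to that axis near these pieces as $n\to\infty$. So if $R=R_n\to\infty$ slowly, we can join the catenaries to the edges by cutting off graph functions.

The resulting curvature is $\sigma_jQ$ on the catenary pieces. It is $o(1)$ in every $C^l$ on $2k$ transition pieces of bounded length, and it is zero elsewhere. So all Sobolev norms of $\kappa$ are bounded, $\delta\to0$, $E\to8k$, and the peaks are the points $p_j^n$ with signs $\sigma_j$.

Fix a strict upper bound for $\|\kappa\|_{H^{18}}$ on these curves. For all flows whose initial data obey this bound, the constants of Section 3 and the Lipschitz constant of $\delta$ are uniform. By (14) and interpolation, $|\dot p_j|\le C\delta^{3/4}$ uniformly whenever Section 3 applies.

**An energy barrier.** Among the curves on these flows, let $\mathcal U$ consist of those that satisfy $\delta<\delta_0$ and have exactly $k$ peaks, with signs $\sigma_j$ and Euclidean distances $|p_j-\xi_j|<r_0$. For small $\delta_0$ and $r_0$ these curves are long, so Section 3 applies. In this paragraph and the next, $o(1)$ refers to $\delta_0,r_0\to0$. Put $\rho_j=\operatorname{dist}(o,p_j)$. Any two of three consecutive vertices have distance $\rho_i+\rho_j+O(1)$. The hyperbolic half-angle formula and the choice of the $\sigma_j$ therefore give
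$$\alpha_j>0,\qquad \alpha_j\asymp e^{-\rho_j},\qquad e^{-d_j}\asymp\alpha_j\alpha_{j+1}. \tag{29}$$

On the first half of arc $j$, let $\tilde\varphi$ solve $\tilde\varphi'=\sin\tilde\varphi-\kappa$ with $\tilde\varphi(\ell_j/2)=0$. We have $\varphi_j(\ell_j/2)=o(1)$, and the linearised equation contracts backwards at rate $1$, as in Lemma 2. Hence $\tilde\varphi(0)=\varphi_j(0)+o(e^{-\ell_j/2})$. We now use
$$\kappa^2=(\sin\tilde\varphi-\tilde\varphi')^2\ge4(\cos\tilde\varphi)',$$
which is a form of the Bryant–Griffiths identity [BG]. It gives
$$\int_0^{\ell_j/2}\kappa^2\ge4+4\sin\alpha_j^+-o(e^{-\ell_j/2}).$$
Reversing the orientation gives the same bound on the second half, with $\alpha_{j+1}^-$. Moreover $\sin\alpha_j^++\sin\alpha_j^-=(1+o(1))\alpha_j$, and $e^{-\ell_j/2}\le C(\alpha_j+\alpha_{j+1})$ by (29). Summing, we find that on $\mathcal U$
$$G=E-8k\ge3\sum_j\alpha_j>0 . \tag{30}$$

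**Trapping.** Take initial data in $\mathcal U$ for which $\delta$, $G$ and $|p_j-\xi_j|$ are sufficiently small in terms of $\delta_0$ and $r_0$. By the construction above, these data form a nonempty open set.

While the flow stays in $\mathcal U$, (30) gives $2\int_0^t\delta^2\le G(0)$. Since $\delta$ is Lipschitz,
$$\delta(t)\le2\delta(0)+CG(0)^{1/3}<\delta_0/2 .$$
By (13), $G\le C\delta^{3/4}$. Using (29) and (30), the Euclidean speed of $p_j$ is then at most
$$Ce^{-\rho_j}\delta^{3/4}\le CG\,\delta^{3/4}\le CG^{-2/3}\delta^2=-C'\frac d{dt}G^{1/3}.$$
So each vertex travels a Euclidean distance of at most $CG(0)^{1/3}$. Hence the flow never leaves $\mathcal U$, and $p_j(t)$ converges in the closed disc to a point near $\xi_j$.

Since $\varepsilon\le C\delta\to0$, the flow diverges. By (29), Lemma 6 applies. It gives $L=2k\log t+\mathrm{const}+o(1)$ and $\alpha_j\sim1/(bt)$. So $\rho_j\to\infty$ and the limits are ideal points. Also $G\ge c/t$ by (30). Finally, $\varepsilon=O(\delta^{2-})$ by (29), so (5) gives $G\le C\delta$ and hence $G\le C/t$. This proves Theorem C. ∎

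**Proof of Corollary D.** The lower bounds follow from Theorems A and B. The upper bound for $m=0$ is in [MS].

For the flows of Theorem C, letting $t\to\infty$ in (9) gives $2m=\sum_j\sigma_j-\mathcal A/\pi$, where $\mathcal A$ is the signed area of the limiting ideal polygon. Take ideal points labelled $1,\dots,k$ in counterclockwise order.

Visiting them in this order gives $\sigma_j=-1$ and $\mathcal A=(k-2)\pi$, so $m=1-k$. This settles $m\le-2$.

For $k=5$, visit them in the order $1,2,4,3,5$. The consecutive triples $(5,1,2)$, $(1,2,4)$, $(2,4,3)$, $(4,3,5)$, $(3,5,1)$ have orientations $+,+,-,-,+$, so $\sum_j\sigma_j=-1$. The triangles $(1,2,4)$, $(1,4,3)$, $(1,3,5)$ give $\mathcal A=\pi-\pi+\pi=\pi$. Thus $m=-1$, and the initial energy can be taken arbitrarily close to $40$.

Reversing the orientation gives the positive turning numbers. ∎
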